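\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\p}{\partial}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title[Solitons and radiation for the DGBO equation]{Solutions of the dispersion generalized Benjamin-Ono equation with prescribed solitons and radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

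\begin{abstract}
We study the long time behavior of the dispersion generalized Benjamin-Ono equation, for every order of dispersion between those of the Benjamin-Ono and KdV equations. Given finitely many solitons with distinct speeds and a radiation profile of arbitrary size in a dense class, we construct a smooth global solution which resolves into them. The radiation decays at the linear rate and carries an explicit logarithmic phase correction. We also establish trace formulas for these solutions, and a unique continuation property at $t=+\infty$.
\end{abstract}
\maketitle

\section{Introduction}

We consider real solutions of the initial value problem (IVP) for the dispersion generalized Benjamin-Ono (DGBO) equation
\begin{equation}\label{DGBO}
\begin{cases}
\p_tu-D^\alpha\p_xu+\p_x(u^2)=0,\qquad t,x\in\R,\quad 1<\alpha<2,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
where $D^\alpha$ is the Fourier multiplier with symbol $|\xi|^\alpha$. The function $-2u(x,-t)$ solves the equation in the form used by Fonseca, Linares and Ponce \cite{FLP}, with $\alpha=1+a$. The endpoints $\alpha=1$ and $\alpha=2$ are the Benjamin-Ono (BO) and Korteweg-de Vries (KdV) equations. Both are completely integrable, and no such structure is known between them.

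By \cite{HIKK}, the IVP \eqref{DGBO} is globally well-posed in $H^s(\R)$ for all $s\ge0$. Its flow conserves
\[
I_1(u)=\int u\,dx,\qquad I_2(u)=\int u^2dx,\qquad I_3(u)=\int\Big(\frac12|D^{\alpha/2}u|^2-\frac13u^3\Big)dx .
\]
On bounded time intervals, the decay of solutions is described in terms of the spaces $Z_{s,r}=H^s(\R)\cap L^2(|x|^{2r}dx)$.

\begin{TA}[\cite{FLP}]
Let $s$ be sufficiently large.
\begin{itemize}
\item[(i)] The flow preserves $Z_{s,r}$ for $0<r<\alpha+3/2$. For data with $I_1=0$ this holds for $0<r<\alpha+5/2$.
\item[(ii)] A solution lying in $Z_{s,\alpha+3/2}$ at two times has $I_1=0$. A solution lying in $Z_{s,\alpha+5/2}$ at three times vanishes.
\end{itemize}
\end{TA}

The regularity which must accompany the decay is studied in \cite{FRR} and \cite{FLMPRR}.

Far less is known as $t\to\infty$. The equation has solitons $Q_c(x-ct)$, $c>0$, where
\[
Q_c(y)=c\,Q(c^{1/\alpha}y),\qquad D^\alpha Q+Q=Q^2,
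\]
and $Q$ is the even positive ground state \cite{We2,FL}. One expects a general solution to split into solitons and dispersive radiation; see \cite{Sa}. For suitable data this has been proved for the KdV equation \cite{ES} and for the BO equation \cite{GGM}, in both cases by means of integrability. For \eqref{DGBO}, decay along a sequence of times in regions of size $t/\log t$ was obtained in \cite{LMP} under an $L^1$ bound. In the absence of radiation, Eychenne extended Martel's construction \cite{Ma} of multi-solitons.

\begin{TB}[\cite{Ey}]
Given $0<c_1<\dots<c_N$, there are a solution $u$ of \eqref{DGBO} and functions $x_j(t)=c_jt+o(t)$ such that $u(t)-\sum_jQ_{c_j}(\cdot-x_j(t))\to0$ in $H^{\alpha/2}(\R)$ as $t\to+\infty$.
\end{TB}

Radiation has been treated for nonlinearities of higher degree. C\^ote \cite{Co} constructed solutions of the quartic KdV equation which behave like a sum of solitons and a linear wave. For fractional dispersion, small solutions of cubic equations are studied in \cite{SW}, and large solutions of defocusing equations of degree at least five in \cite{CLS}. A quadratic nonlinearity acts on a dispersing wave like a potential of size $t^{-1/2}$, which is far from integrable in time. Even for small localized solutions of the BO and KdV equations, linear decay holds in general only on a finite time interval \cite{IT,IKT}. To our knowledge, no nonzero solution of \eqref{DGBO} was known to decay at the linear rate for all positive times.

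Our goal is to show that the expected asymptotic states, with solitons and radiation together, do occur. Set
\[
\Omega(\xi)=\xi|\xi|^\alpha,\qquad
\gamma=\frac1{\pi\alpha(1+\alpha)}\Big(\frac2{1+\alpha}-\frac1{2^\alpha-1}\Big)>0.
\]
To a real profile $f$ we associate the modified free wave $R$ defined by
\begin{equation}\label{defR}
\widehat R(\xi,t)=\exp\Big(it\,\Omega(\xi)+i\gamma\,\sgn(\xi)\,|\xi|^{2-2\alpha}|\widehat f(\xi)|^2\log t\Big)\widehat f(\xi).
\end{equation}
Our main results are the following.

\begin{theorem}\label{thm1}
Let $1<\alpha<2$, $N\ge0$, $0<c_1<\dots<c_N$ and $\bar x_1,\dots,\bar x_N\in\R$. Let $f$ be real with $\widehat f\in C_0^\infty(\R\setminus\{0\})$. Then \eqref{DGBO} has a solution $u\in C(\R:H^\infty(\R))$ such that
\[
u(x,t)=\sum_{j=1}^NQ_{c_j}(x-c_jt-\bar x_j)+R(x,t)+\mathfrak r(x,t),
\]
where, for all $s\ge0$ and $t\ge2$,
\begin{equation}\label{rates}
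\|\mathfrak r(t)\|_{H^s}\le C_s\,t^{-1/2},\qquad \|\mathfrak r(t)\|_{L^\infty}\le C\,t^{-1}.
\end{equation}
\end{theorem}

\begin{remarks}\hfill
\begin{enumerate}
\item[a)] No smallness is assumed. For $N=0$ one obtains solutions of any $L^2$ norm with $\|u(t)\|_{L^\infty}\le Ct^{-1/2}$.
\item[b)] If $f\ne0$, the logarithmic phase cannot be omitted and the $H^s$ rate in \eqref{rates} is sharp. The main part of $\mathfrak r$ in $H^s$ consists of a mean flow and a second harmonic, both given in \eqref{lead}. The constant $\gamma$ vanishes at the BO endpoint $\alpha=1$.
\item[c)] The theorem is the existence half of soliton resolution, for a set of profiles which is dense in every $H^s(\R)$. We do not prove that every solution resolves, and we do not treat profiles whose spectrum reaches $\xi=0$.
\end{enumerate}
\end{remarks}

\begin{theorem}\label{thm2}
The solution constructed in Theorem \ref{thm1} belongs to $C(\R:Z_{s,\alpha/2})$ for every $s$. In particular it is integrable in $x$, and
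\begin{align*}
I_1(u)&=\sum_jI_1(Q_{c_j})-\frac1{1+\alpha}\|D^{-\alpha/2}f\|_{L^2}^2,\\
I_2(u)&=\sum_jI_2(Q_{c_j})+\|f\|_{L^2}^2,\qquad
I_3(u)=\sum_jI_3(Q_{c_j})+\frac12\|D^{\alpha/2}f\|_{L^2}^2 .
\end{align*}
\end{theorem}

\begin{remarks}\hfill
\begin{enumerate}
\item[a)] These are the analogues of the first three Zakharov-Faddeev trace formulas \cite{ZF} for the KdV equation.
\item[b)] Although $\int R\,dx=0$, the solutions with $N=0$ and $f\neq0$ have strictly negative integral. By Theorem A, for large $s$ they belong to $Z_{s,\alpha+3/2}$ at no more than one time.
\end{enumerate}
\end{remarks}

Our last result is a unique continuation property for pairs of solutions, with the information placed at $t=+\infty$.

\begin{theorem}\label{thm3}
Let $u$ be the solution constructed in Theorem \ref{thm1}. There is $K>0$ such that any solution $\tilde u\in C(\R:H^4(\R))$ of \eqref{DGBO} with
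\[
\liminf_{t\to+\infty}\,t^K\|\tilde u(t)-u(t)\|_{H^4}=0
\]
coincides with $u$.
\end{theorem}

We solve the equation backward from $t=+\infty$, as in \cite{Ma,Ey,Co} and in Ozawa's construction of modified wave operators \cite{Oz}. To allow large profiles we use approximate solutions of arbitrarily high order, in the spirit of \cite{Gr,LS}. The algebraic tails of the solitons couple all components of the solution, so the expansions for the solitons and for the radiation have to be built together.

The central estimate is a polynomial bound for the linearized flow (Proposition \ref{linear}). Near the radiation, the standard energy estimate only gives the factor $\exp(C\sqrt t)$. We extend the localized energy-mass functional of \cite{MMT} by giving the mass a weight which equals the soliton speed near each soliton and the local \emph{phase velocity} in the radiation zone. This functional is almost conserved, but it fails to be coercive at bounded frequencies in the radiation zone. The missing control is recovered by a normal form \cite{Sh} carried out in $H^{-1}$, where loss of derivatives is harmless. The resonance between long and short waves is absorbed by a weighted bound on a primitive of the solution.

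Section 2 collects the preliminary estimates. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections 3, 4 and 5, respectively.

\section{Preliminary Estimates}

We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|_{s,2}$ for the $H^s$ norm, and $(\cdot,\cdot)$ for the $L^2$ scalar product. Also $\widehat f(\xi)=\int e^{-ix\xi}f\,dx$, $\jb x=(1+x^2)^{1/2}$, and $J^s$ has symbol $\jb\xi^s$. Set
\[
\cP=\p_t-D^\alpha\p_x,\qquad \cE(U)=\cP U+\p_x(U^2).
\]
If $N=0$ we put $c_1=1$ in the definition of cut-offs.

\begin{lemma}\label{comm}
Let $[\![g]\!]=\int\jb\xi^2|\widehat{g'}(\xi)|\,d\xi$. Then, for $\sigma\in\{0,\alpha/2\}$,
\begin{gather*}
\|[D^\alpha,g]w\|_2\lesssim[\![g]\!]\,\|w\|_{\alpha-1,2},\qquad
\|[D^\alpha\p_x,g]w\|_{-\sigma,2}\lesssim[\![g]\!]\,\|w\|_{\alpha-\sigma,2},\\
\|[D^\alpha\p_x,g]w-(1+\alpha)D^\alpha(g'w)\|_{1-\alpha,2}\lesssim[\![g]\!]\,\|w\|_2 .
\end{gather*}
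\end{lemma}

\begin{proof}
Let $d=\xi-\zeta$. The expressions
\[
|\xi|^\alpha-|\zeta|^\alpha,\qquad \Omega(\xi)-\Omega(\zeta),\qquad \Omega(\xi)-\Omega(\zeta)-\Omega'(\xi)d
\]
are bounded by $C|d|\jb d^2$ times $\jb\zeta^{\alpha-1}$, $\jb\xi^\sigma\jb\zeta^{\alpha-\sigma}$ and $\jb\xi^{\alpha-1}$, respectively. Young's inequality gives the result.
\end{proof}

The next result provides the normal form.

\begin{proposition}\label{bilinear}
Let $\mathcal J\subset\R\setminus\{0\}$ be compact. There is a bilinear operator $M(r,\theta)$, defined for $r$ with spectrum in $\mathcal J$, such that
\begin{gather}
\|M(r,\theta)\|_{-1,2}\lesssim\|r\|_\infty\|\theta\|_2,\label{Mbound}\\
\cP M(r,\theta)=M(\cP r,\theta)+M(r,\cP\theta)-2\p_x(r\,\p_x\theta).\label{Mid}
\end{gather}
\end{proposition}

\begin{proof}
Let $k$ and $\zeta$ denote the frequencies of $r$ and $\theta$. Take the bilinear multiplier with symbol
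\[
\mathfrak m(k,\zeta)=2i\,\omega(k)\,\frac{\zeta(k+\zeta)}{\Phi(k,\zeta)},\qquad \Phi(k,\zeta)=\Omega(k+\zeta)-\Omega(k)-\Omega(\zeta),
\]
where $\omega\in C_0^\infty(\R\setminus\{0\})$ equals $1$ on $\mathcal J$. Then \eqref{Mid} is immediate.

Since $\Omega$ is odd and strictly superadditive on $(0,\infty)$, for $k\ne0$ the function $\Phi$ vanishes only at $\zeta=0$ and $\zeta=-k$. We have
\begin{align*}
\Phi&=\zeta\int_0^1\big(\Omega'(k+s\zeta)-\Omega'(s\zeta)\big)ds\\
&=(k+\zeta)\int_0^1\big(\Omega'(s(k+\zeta))-\Omega'(k-s(k+\zeta))\big)ds .
\end{align*}
Both integrals are of class $C^{1,\alpha-1}$. The first equals $\Omega'(k)\neq0$ at $\zeta=0$, and the second equals $-\Omega'(k)$ at $\zeta=-k$. For large $|\zeta|$ and $k\in\operatorname{supp}\omega$ we have $|\Phi|\sim|\zeta|^\alpha$ and $|\p_k^j\Phi|\lesssim|\zeta|^\alpha$. Hence $\|\mathfrak m(\cdot,\zeta)\|_{C^{1,\alpha-1}}\lesssim\jb\zeta$, and so
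\[
\mathfrak m(k,\zeta)=\int e^{iky}m_y(\zeta)\,dy,\qquad |m_y(\zeta)|\lesssim\jb y^{-\alpha}\jb\zeta .
\]
Therefore $M(r,\theta)=\int r(\cdot+y)\,m_y(-i\p_x)\theta\,dy$. As $\|r\|_{W^{1,\infty}}\lesssim\|r\|_\infty$ and $\alpha>1$, \eqref{Mbound} follows.
\end{proof}

We turn to the ground state. Put $L_c=D^\alpha+c-2Q_c$ and $\Lambda_c=\p_cQ_c$, so that $L_c\Lambda_c=-Q_c$. Since $\|Q_c\|_2^2=c^{2-1/\alpha}\|Q\|_2^2$, we have $(\Lambda_c,Q_c)>0$. We use the following results of Frank and Lenzmann \cite{FL}: $Q\in H^\infty$; both $Q$ and the kernel of $G=(D^\alpha+1)^{-1}$ are $O(\jb y^{-1-\alpha})$; the operator $L_c$ has exactly one negative eigenvalue; and $\ker L_c$ is spanned by $Q_c'$. Together with $(L_c^{-1}Q_c,Q_c)<0$, they yield by Weinstein's argument \cite{We} a constant $\kappa>0$ such that
\begin{equation}\label{coer}
(L_cw,w)\ge\kappa\|w\|_{\alpha/2,2}^2-\kappa^{-1}\big((w,Q_c)^2+(w,Q_c')^2\big).
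\end{equation}
Let $\Sigma^b$ be the space of smooth $g$ with $|g^{(j)}(y)|\lesssim\jb y^{-b-j}$ for all $j$.

\begin{lemma}\label{ground}
One has $Q\in\Sigma^{1+\alpha}$. For $1\le b\le1+\alpha$, the inverse of $L_c$ on $\{Q_c'\}^\perp$ is continuous in $\Sigma^b$.
\end{lemma}

\begin{proof}
By scaling, let $c=1$. The operator $G$ preserves the bound $O(\jb y^{-b})$, and $[y\p_y,G]=\alpha(G-G^2)$. If $L_1w=g$, then $w\in H^\infty$ and $w=G(g+2Qw)$. Also $Q=G(Q^2)$. From the last equation, $\p^lQ=O(\jb y^{-1-\alpha})$ by induction on $l$. Now apply $(y\p_y)^n\p_y^l$ to the two equations and argue by induction on $n$. In each product, the term of top order is controlled by the induction hypothesis because $yQ$ is bounded.
\end{proof}

Next we introduce symbol classes for large $t$. Fix
\[
\delta=\frac{\alpha-1}4,\qquad\beta=\alpha-\delta\in(1,2),
\]
and set
\[
v=\frac xt,\quad Z=t\p_t+x\p_x,\quad y_j=x-c_jt,\quad \rho=\min\{t+|x|,\jb{y_1},\dots,\jb{y_N}\}.
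\]
Note that $\jb v\lesssim\rho\lesssim t\jb v$. We write $g\in S(W)$ if for all $j,l$ there is $C$ such that $|\rho^j\p_x^jZ^lg|\le C\,W(\log t)^C$. Define
\[
\cH^m=S(t^{-m}\jb v^{-\beta}),\qquad \cG^m=S(t^{-m}\rho^{-\beta})\subset\cH^m .
\]
Let $\cA^m$ consist of the elements of $\cH^m$ supported in $\{v\le-c\}$ for some $c>0$. Let $\cA_c^m$ consist of those on whose support $v$ stays in a compact subset of $(-\infty,0)$. Let $\cT^m$ consist of the functions of $t$ alone in $S(t^{-m})$.

Orders add under multiplication, $\p_x$ and $\p_t$ map $\cA^m$ into $\cA^{m+1}$, and $\p_x\cH^m\subset\cG^{m-1}$. For $i\ne j$ and $b>0$ we have $\jb{y_i}^{-b}\jb{y_j}^{-b}\lesssim t^{-b}\rho^{-b}$.

\begin{lemma}\label{classes}
Let $m\ge2$.
\begin{itemize}
\item[(i)] $D^\alpha\cH^{m}\subset\cG^m$, and $D^\alpha\p_x\cA^{m-1}\subset\cG^{m+\delta}$.
\item[(ii)] The map $g\mapsto\int_t^\infty g(x,s)\,ds$ sends $\cG^m$ into $\cH^m$, and $\cA^{m+1}$ into $\cA^m$.
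\end{itemize}
\end{lemma}

\begin{proof}
(i) Given $x$, split $h\in\cH^m$ with a smooth cut-off to $|x'-x|\le\rho(x,t)/2$. The inner part is a rescaled bump function. For the outer part we differentiate the kernel $C|x-x'|^{-1-\alpha}$. This gives $|\p_x^jD^\alpha h|\lesssim t^{-m}\rho^{-\alpha-j}(\log t)^C$. For $h\in\cA^{m-1}$ the same argument applies with $t+|x|$ in place of $\rho$, and
\[
(t+|x|)^{-1-\alpha}\le t^{-1-\delta}\rho^{-\beta}.
\]
Derivatives in $Z$ are handled by $ZD^\alpha=D^\alpha(Z-\alpha)$.

(ii) Call the integral $h$. Then $Zh=\int_t^\infty(Z+1)g\,ds$. Let $g\in\cG^m$. Since $\beta>1$, the function $s\mapsto\rho(x,s)^{-\beta}$ is integrable uniformly in $x$. It is $O(|x|^{-\beta})$ for $s\ll|x|$. As $m>\beta$, we get $|Z^lh|\lesssim t^{-m}\jb v^{-\beta}(\log t)^C$.

In the region $|x|\le c_1t/2$ we have $\rho(x,s)\sim s$ for all $s\ge t$, and we differentiate in $x$ under the integral. In the region $|x|\ge c_1t/2$ we have $\rho\lesssim|x|$, and we use $\p_xh=(Zh+tg)/x$ inductively, together with $\jb v^{\beta-1}\lesssim\rho^{\beta-1}$. For $g\in\cA^{m+1}$ one applies powers of $x\p_x$ under the integral.
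\end{proof}

For $v<0$ define the wave number $k>0$, the phase $\psi$ and the divisors $d_n$ by
\[
v=-\Omega'(k)=-(1+\alpha)k^\alpha,\qquad\psi=xk+t\Omega(k),\qquad d_n=(n^\alpha-1)k^\alpha .
\]
Then $\p_x\psi=k$, $\p_t\psi=\Omega(k)$ and $\Omega''(k)\p_xk=-1/t$. In particular,
\begin{equation}\label{phasevel}
\p_t\psi+\frac v{1+\alpha}\,\p_x\psi=0 .
\end{equation}

\begin{lemma}\label{wkb}
Let $B\in\cA_c^m$ and $n\ge1$. Then $\cP(Be^{in\psi})=\tilde Be^{in\psi}+g$, where $g\in\cG^{m'}$ for every $m'$, and
\[
\tilde B\in t^{-1}(Z+\tfrac12)B+\cA_c^{m+2}\quad(n=1),\qquad
\tilde B\in-inkd_nB+\cA_c^{m+1}\quad(n\ge2).
\]
\end{lemma}

\begin{proof}
Let $\chi(v)\in C_0^\infty(-\infty,0)$ equal $1$ near the support of $B$. Set $\tilde B=\chi e^{-in\psi}\cP(Be^{in\psi})$ and $g=(1-\chi)\cP(Be^{in\psi})$. The kernel of $D^\alpha\p_x$ is smooth and homogeneous off the diagonal, and $\p_x\psi\ne0$. Integration by parts therefore gives the claim about $g$.

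In the variable $v$, the operator $D^\alpha\p_x$ is $t^{-1-\alpha}$ times a classical pseudodifferential operator, and $\psi$ is $t$ times a fixed phase without critical points. The standard asymptotic expansion for this situation (see \cite{Ho}) gives
\[
e^{-in\psi}D^\alpha\p_x(Be^{in\psi})=i\Omega(nk)B+\Omega'(nk)\p_xB+\frac n2\Omega''(nk)(\p_xk)B+\cdots .
\]
The subsequent terms lie in $\cA_c^{m+2},\cA_c^{m+3},\dots$. The remainders, with any fixed number of derivatives, are smaller than any given power of $t$ once enough terms are taken. The identities satisfied by $k$ and $\psi$ complete the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\subsection{Approximate solutions}

Define
\[
b(v)=\frac{e^{i\pi/4}\widehat f(k)}{\sqrt{2\pi\Omega''(k)}},\qquad
\sigma=2k\Big(\frac2v+\frac1{d_2}\Big),\qquad
A=t^{-1/2}\,b\,e^{-i\sigma|b|^2\log t}.
\]
Then $A\in\cA_c^{1/2}$, $-\sigma|b|^2=\gamma k^{2-2\alpha}|\widehat f(k)|^2$, and
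\begin{equation}\label{eqA}
t^{-1}(Z+\tfrac12)A+i\sigma|A|^2A=0 .
\end{equation}
By stationary phase, $R-2\re(Ae^{i\psi})$ is $O(t^{-3/2}(\log t)^C)$ in $L^\infty$ and $O(t^{-1}(\log t)^C)$ in each $H^s$. In the same way,
\begin{equation}\label{Rdecay}
\|R\|_\infty\lesssim t^{-1/2},\qquad\|\cP R\|_\infty\lesssim t^{-3/2}.
\end{equation}
The mean flow and the first two overtones have amplitudes
\begin{equation}\label{lead}
A_0^*=\frac{2|A|^2}v,\qquad A_2^*=\frac{A^2}{d_2},\qquad A_3^*=\frac{2AA_2^*}{d_3}.
\end{equation}

We call a real function $U$ \emph{admissible} if it is a finite sum
\begin{equation}\label{ansatz}
U=\sum_{j=1}^NS_j+h+\sum_nA_ne^{in\psi},\qquad S_j=Q_{\lambda_j(t)}(x-x_j(t)),\quad\lambda_j=\dot x_j,
\end{equation}
with $A_{-n}=\overline{A_n}$ and
\begin{gather*}
x_j-c_jt-\bar x_j\in\cT^\delta,\qquad h\in\cH^{2+\delta},\\
A_0-A_0^*\in\cA^2,\quad A_1-A\in\cA_c^{3/2},\quad A_2-A_2^*\in\cA_c^2,\quad A_n\in\cA_c^{3/2}\ \ (n\ge3).
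\end{gather*}
Write $\Lambda_j=\Lambda_{\lambda_j}(x-x_j)$. By Lemma \ref{ground}, both $S_j$ and $\Lambda_j$ belong to $S(\jb{y_j}^{-1-\alpha})$. Moreover,
\begin{equation}\label{eqS}
\cE(S_j)=\dot\lambda_j\Lambda_j,\qquad (D^\alpha-2S_j)\p_xS_j=-\lambda_j\p_xS_j .
\end{equation}
We say that $U$ has \emph{order} $m$ if
\begin{equation}\label{order}
\begin{gathered}
\cE(U)=g+\sum_ng_ne^{in\psi},\qquad g_{-n}=\overline{g_n},\\
g\in\cG^{m+\delta},\quad g_0\in\cA^{m+1},\quad g_1\in\cA_c^{m+1/2},\quad g_n\in\cA_c^m\ \ (n\ge2).
\end{gathered}
\end{equation}

\begin{proposition}\label{approx}
There is a sequence of admissible functions $U_K$ such that, for all $s\geq0$, all $K'\ge K$ and $t$ large,
\begin{equation}\label{resid}
\|\cE(U_K)\|_{s,2}+\|\jb x^{\alpha/2}\cE(U_K)\|_2+\|U_{K'}-U_K\|_{s,2}\le C_{s,K,K'}\,t^{-K-1}.
\end{equation}
\end{proposition}

\begin{proof}
We shall use the identity
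\begin{equation}\label{mean}
\p_t(\varrho/v)+\p_x\varrho=(tv)^{-1}(Z+1)\varrho .
\end{equation}

\emph{Initial step.} Take $x_j=c_jt+\bar x_j$, $h=0$, $A_1=A$, $A_n=A_n^*$ for $n=0,2,3$, and $A_n=0$ for $n\ge4$. This function has order $2$. Indeed, by Lemma \ref{wkb}, the leading terms of the first harmonic cancel because of \eqref{eqA}, and those of the second and third harmonics because of \eqref{lead}. By \eqref{mean}, $\p_tA_0^*+2\p_x|A|^2=0$. The term $g$ collects $\p_x(S_iS_j)\in\cG^{1+\alpha}$ for $i\ne j$, the term $D^\alpha\p_xA_0^*\in\cG^{2+\delta}$, and the remainders from Lemma \ref{wkb}. On the supports of the amplitudes, $S_j$ satisfies the bounds of $\cH^{1+\alpha}$, so the products $S_jA_n$ are acceptable as well.

Now let $U$ be admissible of order $m\ge2$. We raise its order to $m+\delta$ in two steps.

\emph{Step 1: the radiation.} We add $\sum B_ne^{in\psi}$ to $U$, with $B_0\in\cA^m$, $B_1\in\cA_c^{m-1/2}$ and $B_n\in\cA_c^m$ for $n\ge2$. By Lemma \ref{classes}, $g$ stays in $\cG^{m+\delta}$. Modulo terms which are better by a factor $t^{-1/2}$ than \eqref{order} requires, the new coefficients $g_n$ are
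\begin{align*}
n=0:&\quad g_0+\p_tB_0+4\p_x\re(\bar AB_1),\\
n=1:&\quad g_1+t^{-1}(Z+\tfrac12)B_1+2ik\big(A_0^*B_1+AB_0+A_2^*\bar B_1+\bar AB_2\big),\\
n=2:&\quad g_2-2ikd_2B_2+4ikAB_1,\\
n\ge3:&\quad g_n-inkd_nB_n .
\end{align*}
We make all of these vanish. For $n\geq 3$ take $B_n=g_n/(inkd_n)$. With $\varrho=\re(\bar AB_1)$, write
\[
B_2=\frac{2AB_1}{d_2}+\frac{g_2}{2ikd_2},\qquad B_0=\frac{4\varrho}v+B_0',
\]
where $B_0'$ is real. Put $g_1'=g_1+\bar Ag_2/d_2\in\cA_c^{m+1/2}$. The equation for $n=1$ becomes
\begin{equation}\label{eqB}
t^{-1}(Z+\tfrac12)B_1+i\sigma(2|A|^2B_1+A^2\bar B_1)=-g_1'-2ikAB_0'=:\Gamma .
\end{equation}
Together with \eqref{eqA}, it implies $t^{-1}(Z+1)\varrho=-\re(\bar Ag_1')$. By \eqref{mean}, the equation for $n=0$ therefore reduces to
\[
\p_tB_0'=-g_0+\frac4v\re(\bar Ag_1')\in\cA^{m+1}.
\]
Lemma \ref{classes} provides a solution $B_0'\in\cA^m$, and then $\Gamma\in\cA_c^{m+1/2}$.

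It remains to solve \eqref{eqB}. Set $B_1=t^{-1/2}e^{-i\sigma|b|^2\log t}B$ and $\tilde\Gamma=t^{3/2}e^{i\sigma|b|^2\log t}\Gamma\in\cA_c^{m-1}$. The equation reads
\[
ZB+\mathcal NB=\tilde\Gamma,\qquad \mathcal NB=2i\sigma b\,\re(\bar bB).
\]
Since $\mathcal N^2=0$, a solution in the variables $(v,t)$ is
\[
B(v,t)=-\int_t^\infty\big(1+\log(s/t)\,\mathcal N\big)\tilde\Gamma(v,s)\,\frac{ds}s\in\cA_c^{m-1}.
\]
The corrected function is admissible, and its coefficients $g_n$ satisfy \eqref{order} with $m+\delta$ in place of $m$.

\emph{Step 2: the solitons.} Let $\mu=m+\delta>2$, so that $g\in\cG^\mu$. Define
\[
p_j=-\frac{(g,S_j)}{(\Lambda_j,S_j)}\in\cT^\mu,\qquad
h_1=\int_t^\infty\Big(g+\sum_jp_j\Lambda_j\Big)ds\in\cH^\mu,
\]
and
\[
q=D^\alpha h_1-2h_1\sum_jS_j\in\cG^\mu .
\]
The function $h_1$ is the shelf shed by the solitons. It satisfies
\begin{equation}\label{shelf}
g+\sum_jp_j\Lambda_j+\cP h_1+2\p_x\Big(h_1\sum_jS_j\Big)=-\p_xq .
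\end{equation}
We claim that $(q,\p_xS_j)\in\cT^{\mu+1}$. By \eqref{eqS}, this product equals $\lambda_j(\p_xh_1,S_j)$ modulo $\cT^{\mu+1}$. Now
\[
\lambda_j\p_xh_1=-\p_th_1+t^{-1}Zh_1+(\lambda_j-v)\p_xh_1,\qquad \lambda_j-v=\frac{t(\lambda_j-c_j)-y_j}t.
\]
Since $\jb y^{-\alpha}$ is integrable, the last two terms contribute to $\cT^{\mu+1}$. By the choice of $p_j$, we have $(-\p_th_1,S_j)=\sum_{i\ne j}p_i(\Lambda_i,S_j)\in\cT^{\mu+1}$. This proves the claim.

Let $\chi_j(v)$ be cut-offs equal to $1$ near $c_j$, with disjoint compact supports in $(0,\infty)$. The claim gives
\[
e_j=\frac{(\chi_jq,\p_xS_j)}{\|\p_xS_j\|_2^2}\in\cT^{\mu+1}.
\]
In the variable $y=x-x_j(t)$, use Lemma \ref{ground} to solve
\[
L_{\lambda_j}W_j=-\chi_jq+e_j\p_xS_j,\qquad W_j\perp Q_{\lambda_j}'.
\]
Then $|\p_y^i(t\p_t)^lW_j|\lesssim t^{-\mu}\jb y^{-\beta-i}(\log t)^C$. Hence $w_j=W_j(x-x_j(t),t)$ belongs to $\cG^\mu$, and
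\[
\cP w_j+2\p_x(S_jw_j)=(\p_tW_j)(x-x_j,t)+\p_x(\chi_jq-e_j\p_xS_j).
\]
The terms $\p_tW_j$, $e_j\p_x^2S_j$, $\p_x(S_iw_j)$ with $i\ne j$, and $\p_x((1-\sum\chi_j)q)$ all lie in $\cG^{\mu+1}$. Thus \eqref{shelf} shows that $h'=h_1+\sum w_j\in\cH^\mu$ satisfies
\begin{equation}\label{main2}
g+\sum_jp_j\Lambda_j+\cP h'+2\p_x\Big(h'\sum_jS_j\Big)\in\cG^{\mu+1}.
\end{equation}

We now replace $h$ by $h+h'$, and $x_j$ by $\tilde x_j=x_j+\int_t^\infty(s-t)p_j(s)\,ds$. This adds $p_j$ to $\dot\lambda_j$ and preserves admissibility. The changes $\tilde S_j-S_j$ and $\tilde\Lambda_j-\Lambda_j$ lie in $S(t^{2-\mu}\jb{y_j}^{-1-\alpha})$. The new term $g$ is the sum of \eqref{main2} and of
\begin{gather*}
(\dot\lambda_j+p_j)(\tilde\Lambda_j-\Lambda_j),\qquad 2\p_x(\tilde S_i\tilde S_j-S_iS_j)\quad(i<j),\\
2\p_x\big((h+h')(\tilde S_j-S_j)\big),\qquad \p_x(2hh'+h'^2).
\end{gather*}
Each of these belongs to $\cG^{\mu+\delta}$. Finally, on the supports of the amplitudes the total increment satisfies the bounds of $\cH^\mu$. It therefore changes $g_1$ by an element of $\cA_c^{\mu+1/2}$, $g_n$ ($n\ge2$) by an element of $\cA_c^{\mu+1}$, and $g_0$ by an element of $\cA^{\mu+2}$. So the new function has order $m+\delta$.

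Let $U_K$ be the first function in this iteration whose order is at least $K+4$. The corrections made at order $m$ are $O(t^{2-m})$ in every $H^s$, and $\beta-\alpha/2>1/2$. This gives \eqref{resid}.
\end{proof}

\begin{lemma}\label{asym}
For every $K$, the function $U_K-\sum_jQ_{c_j}(x-c_jt-\bar x_j)-R$ satisfies \eqref{rates} for $t$ large.
\end{lemma}

\begin{proof}
Let $U=U_K$. By admissibility,
\[
U-\sum_jS_j-R-A_0^*-2\re(A_2^*e^{2i\psi})
\]
is $o(t^{-1})$ in $L^\infty$ and $o(t^{-1/2})$ in $H^s$. It remains to improve the bounds on $\lambda_j$ and $x_j$. Put $w=U-S_j$ and pair $\cE(U)$ with $S_j$. By \eqref{eqS},
\[
\frac d{dt}\Big(\frac12\|S_j\|_2^2+(w,S_j)\Big)=\dot\lambda_j(w,\Lambda_j)+(w^2,\p_xS_j)+(\cE(U),S_j)=O(t^{-3}).
\]
Here $(w,S_j)$ and $(w,\Lambda_j)$ are $O(t^{-2})$, as one sees by integrating by parts once in the first harmonic. Since $\p_c\|Q_c\|_2^2>0$, we conclude that $\lambda_j-c_j=O(t^{-2})$ and $x_j-c_jt-\bar x_j=O(t^{-1})$.
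\end{proof}

\subsection{The linearized equation}

Fix a smooth real function $\nu(v)$, constant for $v\ll0$ and for $v\gg0$, such that
\[
\nu(v)=\frac v{1+\alpha}\ \text{ on }\operatorname{supp}b,\qquad
\nu(v)=c_j\ \text{ near }c_j,\qquad \inf_{v\ge0}\nu>0 .
\]
We shall consider real potentials $V\in C(H^4)\cap C^1(H^1)$ for which there are $S_j=Q_{\lambda_j}(x-x_j)$, with $\lambda_j=\dot x_j$, such that
\begin{equation}\label{hyp}
\begin{gathered}
|x_j-c_jt-\bar x_j|+t|\lambda_j-c_j|+t^2|\dot\lambda_j|+t^2\|(V-S_j)\p_xS_j\|_{2,2}\le1,\\
\|V\|_{W^{1,\infty}}+t\,\Big\|V-\sum_jS_j-R\Big\|_\infty+t\,\|\p_tV+\nu(x/t)\p_xV\|_\infty\le C_0 .
\end{gathered}
\end{equation}

There is a constant $C_0$, \emph{independent of $K$}, such that \eqref{hyp} holds for $t$ large (depending on $K$) whenever
\begin{equation}\label{Vz}
V=U_K+z,\qquad\|z\|_{4,2}+\|\p_tz\|_\infty\le t^{-5/2}.
\end{equation}
Indeed, by \eqref{phasevel} the field $\p_t+\nu\p_x$ annihilates $\psi$ on $\operatorname{supp}b$. So it maps $Ae^{i\psi}$, $A_0^*$ and $A_2^*e^{2i\psi}$ to terms which are $o(t^{-1})$. Also $(\p_t+\nu\p_x)S_j=\dot\lambda_j\Lambda_j+(\nu-\lambda_j)\p_xS_j=o(t^{-1})$. The only terms in $V-\sum S_j-R$ which are not $o(t^{-1})$ come from $A_0^*$ and $A_2^*$, and they do not depend on $K$. The remaining conditions follow directly from admissibility. We fix this $C_0$.

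\begin{proposition}\label{linear}
There are $K_0$, $C$ and $t_0$ with the following property. Suppose that \eqref{hyp} holds on $[t_1,t_2]\subset[t_0,\infty)$, and that $w\in C([t_1,t_2]:H^4)$ is a real solution of
\[
\cP w+2\p_x(Vw)=F .
\]
Then
\[
\|w(t_1)\|_{\alpha/2,2}\le C\,t_2^{K_0}\|w(t_2)\|_{\alpha/2,2}+C\int_{t_1}^{t_2}t^{K_0}\|F(t)\|_{\alpha/2,2}\,dt .
\]
\end{proposition}

\begin{proof}
Write $L=D^\alpha-2V$ and $\Phi_F(t)=\|F(t)\|_{\alpha/2,2}$. We work on the part of $[t_1,t_2]$ lying in $[T/2,T]$. All implicit constants are independent of $T$.

\emph{Step 1: the norm.} Decompose
\[
w=\eta+\sum_jz_j(t)\,\p_xS_j,\qquad(\eta,\p_xS_j)=0\quad(1\le j\le N).
\]
This is possible since the Gram matrix of the $\p_xS_j$ is nearly diagonal. Let $\chi$ be smooth, equal to $1$ on $(-\infty,c_1/8]$ and to $0$ on $[c_1/4,\infty)$. Put $\chi_T(x)=\chi(x/T)$ and
\[
e=\chi_T\eta,\qquad\theta=(\p_x+T^{-1})^{-1}e,\qquad Y=T^{-1/2}\|\theta\|_2 .
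\]
The quantity we shall estimate is
\[
X=X_T=\|\eta\|_{\alpha/2,2}+T^{-1}\sum_j|z_j|+Y .
\]
Clearly
\begin{equation}\label{equiv}
T^{-1}\|w\|_{\alpha/2,2}\lesssim X_T\lesssim T^{1/2}\|w\|_{\alpha/2,2}.
\end{equation}
Since $\chi_{T/2}\chi_T=\chi_{T/2}$, we have $\chi_{T/2}\eta=\p_x(\chi_{T/2}\theta)+(T^{-1}\chi_{T/2}-\p_x\chi_{T/2})\theta$. Hence, at $t=T/2$,
\begin{equation}\label{nest}
X_{T/2}\lesssim X_T .
\end{equation}

Differentiating the first identity in \eqref{eqS} in $x$, we find
\[
\p_t\eta=\p_xL\eta+G,\qquad G=F'-\sum_j\dot z_j\p_xS_j,
\]
where
\[
F'=F-\sum_jz_j\,\p_x\big(\dot\lambda_j\Lambda_j+2(V-S_j)\p_xS_j\big).
\]
By \eqref{hyp} and the orthogonality conditions,
\begin{equation}\label{zdot}
\|F'\|_{\alpha/2,2}\lesssim X/T+\Phi_F,\qquad|\dot z_j|\lesssim X+\Phi_F .
\end{equation}
On $\operatorname{supp}\chi_T$ we have $x\le c_1t/2$. There the $L^2$ norms of $\p_xS_j$, $\p_x^2S_j$ and $\p_x\Lambda_j$ are $O(T^{-5/2})$. Consequently,
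\begin{equation}\label{chiG}
\|\chi_TG\|_2\lesssim T^{-3/2}X+\Phi_F .
\end{equation}

\emph{Step 2: almost conserved quantities.} Let $H=\frac12((L+\nu)\eta,\eta)$, with $\nu=\nu(x/t)$. Integration by parts gives
\begin{align*}
\frac{dH}{dt}={}&-\int(\p_tV+\nu\p_xV)\eta^2+\int\Big(\frac12\p_t\nu+V\p_x\nu\Big)\eta^2\\
&+\frac12(\eta,[\nu,D^\alpha\p_x]\eta)+((L+\nu)\eta,G).
\end{align*}
The first three terms are $O(X^2/T)$, by \eqref{hyp} and Lemma \ref{comm}. Moreover,
\[
(L+\nu)\p_xS_j=\big(\nu-\lambda_j-2(V-S_j)\big)\p_xS_j
\]
is $O(1/T)$ in $L^2$. With \eqref{zdot}, we obtain
\begin{equation}\label{dH}
\Big|\frac{dH}{dt}\Big|\lesssim X\,(X/T+\Phi_F).
\end{equation}
Similarly, using $(\p_xS_j,S_j)=0$ and $(\p_xS_i,S_j)=O(T^{-2})$,
\begin{equation}\label{dS}
\Big|\frac d{dt}(\eta,S_j)\Big|=\big|\big(\eta,\dot\lambda_j\Lambda_j+2(V-S_j)\p_xS_j\big)+(G,S_j)\big|\lesssim X/T+\Phi_F .
\end{equation}

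\emph{Step 3: coercivity.} We claim that
\begin{equation}\label{coerH}
\|\eta\|_{\alpha/2,2}^2\le C\Big(H+C\sum_j(\eta,S_j)^2+C\|e\|_{-1,2}^2\Big).
\end{equation}
Take a smooth partition $\varphi_0^2+\varphi_1^2+\dots+\varphi_{N+1}^2=1$ in the variable $v$, with the following properties. The function $\varphi_0$ is supported in $v\le c_1/8$, and all the others are supported in $v>0$. For $1\le j\le N$, $\varphi_j=1$ near $c_j$ and $\nu=c_j$ on $\operatorname{supp}\varphi_j$. The difference $\sum_j(D^\alpha(\varphi_j\eta),\varphi_j\eta)-(D^\alpha\eta,\eta)$ is a quadratic form with kernel
\[
C\sum_j\frac{(\varphi_j(x/t)-\varphi_j(x'/t))^2}{|x-x'|^{1+\alpha}} .
\]
By Schur's test it is $O(t^{-\alpha}\|\eta\|_2^2)$. So it suffices to treat each piece separately.

For $1\le j\le N$, the function $V-Q_{c_j}(x-x_j)$ tends to zero uniformly on $\operatorname{supp}\varphi_j$, and we apply \eqref{coer}. On $\operatorname{supp}\varphi_{N+1}$, $V$ tends to zero and $\nu$ has a positive lower bound. For $\varphi_0$ we use $|\xi|^\alpha-C\ge\frac12\jb\xi^\alpha-C'\jb\xi^{-2}$ together with $\varphi_0\eta=\varphi_0e$. This proves \eqref{coerH} if $t_0$ is large.

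\emph{Step 4: the radiation zone.} On $\operatorname{supp}\chi_T$ we have $|V-R|\lesssim1/T$, and therefore $|V|\lesssim T^{-1/2}$. Let $\tilde\eta=\p_x^{-1}D^\alpha\eta$, so that $\|\tilde\eta\|_2\le\|\eta\|_{\alpha/2,2}$. A direct computation gives
\begin{equation}\label{eqe}
\cP e=-2\p_x(Re)+\p_xr_1+r_2,
\end{equation}
with
\begin{align*}
r_1&=-2(V-R)e+[\chi_T,D^\alpha]\eta-(\p_x\chi_T)\tilde\eta,\\
r_2&=2(\p_x\chi_T)V\eta+(\p_x^2\chi_T)\tilde\eta+\chi_TG .
\end{align*}
By Lemma \ref{comm} and \eqref{chiG},
\[
\|r_1\|_2\lesssim X/T,\qquad\|r_2\|_2\lesssim T^{-3/2}X+\Phi_F .
\]
Applying $(\p_x+T^{-1})^{-1}$ to \eqref{eqe} and using \eqref{Rdecay}, we get
\begin{equation}\label{eqtheta}
\|\cP\theta\|_2\lesssim T^{-1/2}X+T\Phi_F .
\end{equation}
The linear group is unitary. Hence, for $t\le t'$,
\begin{equation}\label{Yest}
Y(t)\le Y(t')+C\int_t^{t'}(X/T+T^{1/2}\Phi_F)\,d\tau .
\end{equation}

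Now let $\tilde e=e-M(R,\theta)$, where $M$ is given by Proposition \ref{bilinear} with $\mathcal J=\operatorname{supp}\widehat f$. By \eqref{Mbound} and \eqref{Rdecay}, $\|e-\tilde e\|_{-1,2}\lesssim Y$. Since $e=\p_x\theta+\theta/T$, the identities \eqref{Mid} and \eqref{eqe} yield
\[
\cP\tilde e=-2T^{-1}\p_x(R\theta)+\p_xr_1+r_2-M(\cP R,\theta)-M(R,\cP\theta).
\]
By \eqref{Mbound}, \eqref{Rdecay} and \eqref{eqtheta}, the right-hand side is $O(X/T+T^{1/2}\Phi_F)$ in $H^{-1}$. Combining this with \eqref{Yest}, we find
\begin{equation}\label{eest}
\|e(t)\|_{-1,2}\lesssim X(t')+\int_t^{t'}(X/T+T^{1/2}\Phi_F)\,d\tau .
\end{equation}

\emph{Step 5: conclusion.} Let $X^*(t)=\sup_{[t,t']}X$. The estimates \eqref{zdot}, \eqref{dH}, \eqref{dS}, \eqref{coerH}, \eqref{Yest} and \eqref{eest} imply
\[
X^*(t)^2\lesssim X(t')^2+I(t)X^*(t)+I(t)^2,\qquad I(t)=\int_t^{t'}(X^*/T+T^{1/2}\Phi_F)\,d\tau .
\]
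Thus $X^*(t)\lesssim X(t')+I(t)$. The interval has length less than $T$, so Gronwall's lemma gives
\[
X_T(t)\lesssim X_T(t')+\int_t^{t'}T^{1/2}\Phi_F\,d\tau .
\]
We apply this with $T=t_2,t_2/2,t_2/4,\dots$, using \eqref{nest} at each junction. At most $1+\log_2\tau$ steps lie between a time $\tau$ and $t_1$, and each costs a fixed factor. In view of \eqref{equiv}, the proposition follows.
\end{proof}

\subsection{The exact solution}

For an integer $s\ge4$ let $K(s)=2K_0+2+8s/(\alpha-1)$.

\begin{lemma}\label{boot}
Let $K\ge K(s)$. There are $C$ and $t_*$, depending on $s$ and $K$, with the following property. If $T\ge t_*$ and $u\in C(\R:H^s)$ is a solution of \eqref{DGBO} with $\|u(T)-U_K(T)\|_{s,2}\le T^{-K}$, then for $t\in[t_*,T]$
\begin{equation}\label{bootest}
\|u(t)-U_K(t)\|_{\alpha/2,2}\le Ct^{K_0+1-K},\qquad\|u(t)-U_K(t)\|_{s,2}\le t^{-3}.
\end{equation}
\end{lemma}

\begin{proof}
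Write $U=U_K$ and $\ep=u-U$. Then
\begin{equation}\label{eqep}
\cP\ep+2\p_x\big((U+\ep/2)\ep\big)=-\cE(U).
\end{equation}
Suppose that the second bound in \eqref{bootest} holds on $[t_1,T]$. By \eqref{eqep}, $z=\ep/2$ satisfies \eqref{Vz} there. Proposition \ref{linear} and \eqref{resid} then give the first bound on $[t_1,T]$. It remains to improve the second one.

Let $w=\p_x^s\ep$. The computations below are justified by approximation with smooth solutions. The functions $U$ are bounded in every Sobolev space, so
\[
\cP w=-2u\p_xw-2(s+1)(\p_xu)w+r,\qquad\|r\|_2\lesssim\|\ep\|_{s-1,2}+t^{-K}.
\]
Hence
\[
\frac d{dt}\|w\|_2^2=-(4s+2)\int(\p_xu)w^2+O(\|r\|_2).
\]
On the other hand,
\begin{align*}
\frac d{dt}(J^{-\alpha}w,uw)={}&-(J^{-\alpha}w,[D^\alpha\p_x,u]w)+(J^{-\alpha}w,(\p_tu)w)\\
&+(J^{-\alpha}\cP w,uw)+(J^{-\alpha}w,u\cP w).
\end{align*}
By Lemma \ref{comm}, the first term equals $-(1+\alpha)\int(\p_xu)w^2+O(\|w\|_{-1,2})$. The others are $O(\|w\|_{1-\alpha,2}+\|r\|_2)$. Therefore
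\[
\Big|\frac d{dt}\Big(\|w\|_2^2-\frac{4s+2}{1+\alpha}(J^{-\alpha}w,uw)\Big)\Big|\lesssim\|\ep\|_{s+1-\alpha,2}+t^{-K}.
\]
By interpolation and the choice of $K(s)$,
\[
\|\ep\|_{s+1-\alpha,2}\lesssim\|\ep\|_2^{(\alpha-1)/s}\lesssim t^{-8}.
\]
The same bound holds for $(J^{-\alpha}w,uw)$. Integrating from $T$, we obtain $\|\ep(t)\|_{s,2}\le Ct^{-7/2}\le t^{-3}/2$ if $t_*$ is large. A continuity argument completes the proof.
\end{proof}

We now finish the proof of Theorem \ref{thm1}. Fix $K\ge K(4)$. For large integers $n$, let $u_n$ be the global smooth solution with $u_n(n)=U_K(n)$. By Lemma \ref{boot}, $u_n$ satisfies \eqref{bootest} on $[t_*,n]$ for each $s$ with $K(s)\le K$, where $t_*$ does not depend on $n$.

For $n'>n$, the difference $u_{n'}-u_n$ solves the linear equation of Proposition \ref{linear} with $F=0$ and $V=(u_n+u_{n'})/2$. This potential is of the form \eqref{Vz}. Hence
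\[
\sup_{[t_*,n]}\|u_{n'}-u_n\|_{\alpha/2,2}\lesssim n^{K_0}\|u_{n'}(n)-U_K(n)\|_{\alpha/2,2}\lesssim n^{2K_0+1-K}\to0 .
\]
By well-posedness, the limit is a global solution $u^K$. It satisfies \eqref{bootest} for all large $t$.

Let $K'>K$. By \eqref{resid} and \eqref{bootest}, $\|u^{K'}(T)-u^K(T)\|_{\alpha/2,2}\lesssim T^{K_0+1-K}$. Apply Proposition \ref{linear} to $u^{K'}-u^K$ on $[t,T]$ and let $T\to\infty$. This gives $u^{K'}=u^K$.

Thus $u=u^K$ does not depend on $K$, and it belongs to $C(\R:H^\infty)$. Interpolating in \eqref{bootest} with $K'$ and $s$ large, and using \eqref{resid}, we see that for all $s$ and $K$
\begin{equation}\label{final}
\|u(t)-U_K(t)\|_{s,2}=O(t^{-K-1})\qquad\text{as }t\to+\infty .
\end{equation}
Lemma \ref{asym} now gives \eqref{rates}. \qed

\section{Proof of Theorem \ref{thm2}}

Let $U=U_K$ with $K\ge4$, and let $\ep=u-U$. We use the bounded weights $\omega_n=\jb x^{\alpha/2}\jb{x/n}^{-\alpha/2}$. They satisfy $|\p_x^j\omega_n|\lesssim\jb x^{\alpha/2-j}$ uniformly in $n$. Since $\alpha/2<1$, a dyadic decomposition in $x$ shows that $[\![\omega_n]\!]\lesssim1$. From \eqref{eqep},
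\begin{align*}
\frac12\frac d{dt}\|\omega_n\ep\|_2^2={}&(\omega_n\ep,[\omega_n,D^\alpha\p_x]\ep)-2(\omega_n\ep,\omega_n\p_x(U\ep))\\
&+\frac43\int\omega_n\omega_n'\ep^3\,dx-(\omega_n\ep,\omega_n\cE(U)).
\end{align*}
Admissibility gives $\|\jb x^{\alpha/2}U\|_{W^{1,\infty}}\lesssim t$. By Lemma \ref{comm}, \eqref{resid} and \eqref{final}, the right-hand side is therefore $O(t^{-K}\|\omega_n\ep\|_2)$, uniformly in $n$.

For fixed $n$, $\|\omega_n\ep(t)\|_2\to0$ as $t\to+\infty$. Integrating from $+\infty$ and letting $n\to\infty$, we find
\[
\|\ep(t)\|_1\lesssim\|\jb x^{\alpha/2}\ep(t)\|_2\lesssim t^{1-K}.
\]
Since $\beta-\alpha/2>1/2$, we also have $U(t)\in Z_{s,\alpha/2}$. So $u(t)\in Z_{s,\alpha/2}$ for large $t$, and Theorem A gives $u\in C(\R:Z_{s,\alpha/2})$.

We evaluate the conserved quantities as $t\to+\infty$. In \eqref{ansatz}, the integrals of $h$ and of $A_0-A_0^*$ tend to zero. The same holds for the terms with $n\ne0$, by integration by parts. As $|b|^2|dv|=(2\pi)^{-1}|\widehat f(k)|^2dk$, we have
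\[
\int A_0^*\,dx=\int\frac{2|b|^2}v\,dv=-\frac1{\pi(1+\alpha)}\int_0^\infty\frac{|\widehat f(k)|^2}{k^\alpha}\,dk=-\frac{\|D^{-\alpha/2}f\|_2^2}{1+\alpha}.
\]
This proves the formula for $I_1$.

The formulas for $I_2$ and $I_3$ follow from Theorem \ref{thm1}. Indeed, $|\widehat R|=|\widehat f|$, and $R$ and $D^\alpha R$ tend to zero uniformly. The solitons are integrable, and they separate from one another. \qed

\section{Proof of Theorem \ref{thm3}}

Take an integer $K\ge K(4)$. By hypothesis there are $T_n\to+\infty$ with $\|\tilde u(T_n)-u(T_n)\|_{4,2}=o(T_n^{-K})$. By \eqref{final}, for large $n$,
\[
\|\tilde u(T_n)-U_K(T_n)\|_{4,2}\le T_n^{-K}.
\]
Lemma \ref{boot}, applied with $T=T_n$ for each such $n$, shows that $\|\tilde u(t)-U_K(t)\|_{4,2}\le t^{-3}$ for all $t\ge t_*$.

Hence $V=(u+\tilde u)/2$ is of the form \eqref{Vz} on some half-line $[t_1,\infty)$, where \eqref{hyp} holds. The difference $w=\tilde u-u$ solves $\cP w+2\p_x(Vw)=0$. By Proposition \ref{linear},
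\[
\|w(t_1)\|_{\alpha/2,2}\lesssim T_n^{K_0}\|w(T_n)\|_{\alpha/2,2}\to0 .
\]
Thus $\tilde u(t_1)=u(t_1)$, and $\tilde u=u$ by uniqueness for the IVP. \qed

\end{document}
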